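\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\pM}{\partial M}
\newcommand{\Abd}{\mathfrak A_{\rm bd}}
\newcommand{\Abulk}{\mathfrak A_{\rm bulk}}
\newcommand{\cX}{\mathcal X}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\hbox2}{}
\newcommand{\Bh}{\widehat\Box}
\newcommand{\Bt}{\widetilde\Box}
\newcommand{\nt}{\widetilde\nabla}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Hl}[1]{H^{#1}_{0,{\rm b},{\rm loc}}}
\newcommand{\Hc}[1]{H^{#1}_{0,{\rm b},{\rm c}}}
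\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\Op}{Op}

\begin{document}

\title[Null convexity and holography]{Null convexity and holography for non-interacting fields on smooth anti-de Sitter spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For linear Klein-Gordon fields on smooth asymptotically anti-de Sitter spacetimes, we prove that the algebra of a boundary region satisfying the null convexity criterion of Chatzikaleas and Shao equals the algebra of a bulk neighborhood. No analyticity or symmetry is needed. This answers a question of Dybalski and Wrochna. For time bands we prove a converse: if the non-strict form of the criterion fails, then holography fails, for all masses at once, on some smooth spacetime with the same Taylor series at the boundary.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction, main results}
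Holography for a free quantum field on an asymptotically anti-de Sitter (aAdS) spacetime $(M,g)$ can be reduced to a uniqueness problem for classical waves. Dybalski and Wrochna \cite{DW} proved the inclusion of $C^*$-algebras
\begin{equation}\label{eq:DW}
\Abd(O)\supset\Abulk(V(O)),
\end{equation}
where $O\subset\pM$ is open and $V(O)$ is the largest open set on which all distributional solutions with zero boundary data on $O$ vanish. This has content only if $V(O)$ is non-empty, which they noted for analytic metrics. Related work treats exact AdS \cite{Mo,CK} and the timelike tube theorem on analytic spacetimes \cite{SW}.

For smooth metrics, unique continuation from the conformal boundary was established by Holzegel and Shao \cite{HS1,HS2} and extended by McGill and Shao \cite{MS}. The most general sufficient condition is the \emph{generalized null convexity criterion} of Chatzikaleas and Shao \cite{CS}. These theorems concern regular solutions, whereas two-point functions are singular, so they do not apply to \eqref{eq:DW}. It is asked in \cite[Sec.~3]{DW} whether they extend to distributions. The same section expects that $V(O)=M$ beyond exact AdS, and that $O$ has to be large in the absence of analyticity.

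\medskip

Our results can be summarized as follows. Write $g=z^{-2}(-dz^2+h_0+z^2h_2+O(z^3))$ near $\pM$. The criterion for $D\subset\pM$ asks for a function $\theta$, positive in $D$ and zero on $\p D$, such that $\nabla^2\theta+\theta h_2$ is positive on null vectors. We show that it implies the \emph{equality}
\[
\Abd(D)=\Abulk(\{z<\epsilon\theta\})
\]
for all masses above the Breitenlohner--Freedman bound and all states allowed in \cite{DW} (Theorem \ref{thm:suff}). Conversely, suppose that on a band $O_T=\pM\cap\{|t|<T\}$ even the non-strict inequality has no solution. Then there is a smooth metric with the same Taylor series at $\pM$ such that, whatever the mass and the state, $\Abd(O_T)$ contains no bulk algebra of the slab $\{|t|<T\}$ (Theorem \ref{thm:nec}). In the conformal class of AdS this gives a sharp threshold: bands longer than $\pi$ always generate the whole bulk algebra, and shorter ones need not contain any bulk algebra of their slab (Corollary \ref{cor:ads}).

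For the first result we show that a distributional solution with zero data is smooth near $D$. The difficulty is that null geodesics of $\pM$ are null geodesics of $z^2g$, and singularities could travel along them. We exclude this with a Carleman estimate used at frequency $\hbar^{-1}$ in the layer $z\lesssim\hbar^{\delta}$. The weight $z/\theta$ is taken from \cite{HS1,HS2,CS}.

Counterexamples to unique continuation near an AdS boundary were given by Guisset and Shao \cite{GS}, following Alinhac and Baouendi \cite{AB}. They involve complex potentials, and they require null geodesics that pass over the whole boundary region. Invisible waves under the geometric control condition were recently constructed by Liao, L\"u and Zhang \cite{LLZ}, with real potentials, and by Filippas, Laurent and L\'eautaud \cite{FLL}. In these works the potential is obtained by dividing by the solution, so it serves one equation. We use a different method, which yields one real metric for all masses. A small oscillating conformal factor converts beams along a null geodesic into any prescribed slow source, and a Nash-type iteration makes this exact. We then move sources along finite trees of null segments, much as with laminates in convex integration \cite{MSv}.

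\subsection{Plan of the paper}
Section \ref{sec:setup} states the results and reduces them to statements on classical fields. Section \ref{sec:suff} proves Theorem \ref{thm:suff}. Section \ref{sec:nec} proves Theorem \ref{thm:nec} and Corollary \ref{cor:ads}, and ends with the cases that remain open. Appendix \ref{app} contains the iteration.

\section{Setup}\label{sec:setup}

\subsection{Notation}
The signature is $(+,-,\dots,-)$. The interior of $M$ is $M^\circ$, and $z$ is a boundary-defining function. A smooth function or tensor is \emph{flat} if it vanishes to infinite order at $\pM$. We write $|\nabla w|$ for the length of $dw$ in a fixed smooth Riemannian metric $\mathsf e$ on $M$.

\subsection{Framework and main results}
Let $M=\R_t\times\Sigma$, where $\Sigma$ is compact with boundary and $n=\dim M\geq3$. Let $g=z^{-2}\hat g$, where $\hat g$ is a smooth Lorentzian metric on $M$ for which $dt$ is timelike. We assume that in a collar of $\pM$,
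\begin{equation}\label{eq:FG}
\hat g=-dz^2+h(z),\qquad h(z)=h_0+z^2h_2+O(z^3),\qquad\p_zt=0,
\end{equation}
with $h(z)$ a smooth family of Lorentzian metrics on $\pM$. Among aAdS metrics, the only restriction in \eqref{eq:FG} is the absence of a term linear in $z$, which is also assumed in \cite{CS}. The rest is a choice of $z$, $t$ and the collar. We consider
\[
P=\Box_g+m,\qquad m=\nu^2-\tfrac{(n-1)^2}4,\qquad\nu>0 .
\]

We use the spaces $\Hl{k,s}$ and $\Hc{k,s}$ of \cite{Va,Wr,DW}, which encode the Dirichlet condition. A \emph{solution} is an element $u\in\Hl{1,-\infty}(M)$ with $Pu=0$. Flat functions belong to $\Hl{\pm1,\infty}(M)$. We need two facts.
\begin{enumerate}
\item[(a)] \cite[Thm.~1.6]{Va} If $F\in\Hl{-1,\infty}$ is supported in $\{\pm t\geq t_0\}$, there is a unique $P_\pm^{-1}F\in\Hl{1,-\infty}$ supported in that set with $PP_\pm^{-1}F=F$. It lies in $\Hl{1,\infty}$.
\item[(b)] \cite[Prop.~3.7]{Wr} Near $\pM$, every solution is of the form $u=z^{\frac{n-1}2+\nu}v$ with $v\in C^\infty([0,z_0);\mathcal D'(\pM))$. Its boundary datum is $\p_+u=v|_{z=0}$.
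\end{enumerate}
The \emph{domain of uniqueness} $V(O)$ of an open set $O\subset\pM$ is the largest open subset of $M$ on which every solution with $\p_+u|_O=0$ vanishes.

The algebras are those of \cite{DW}. The space $\cX=\Hc{-1,\infty}(M;\R)/P\Hc{1,\infty}(M;\R)$ carries the symplectic form $\sigma=(\cdot|(P_+^{-1}-P_-^{-1})\cdot)_{L^2}$, and its dual is the space of real solutions. A \emph{covariance} is a continuous positive symmetric form $\eta$ on $\cX$ with $\sigma(x,x')^2\leq\eta(x,x)\eta(x',x')$. Holographic Hadamard states provide examples \cite{Wr}. Let $\cX^{\rm cpl}$ be the completion for $\eta$. As shown in \cite[Sec.~2]{DW}, each $\xi\in\cX^{\rm cpl}$ defines a solution $u_\xi=\eta(\xi,\cdot)$, and each $\psi\in C_{\rm c}^\infty(\pM;\R)$ defines $\p_+'\psi\in\cX^{\rm cpl}$ with $\eta(\xi,\p_+'\psi)=\langle\p_+u_\xi,\psi\rangle$. The algebras $\Abd(O)$ and $\Abulk(V)$ are the Weyl $C^*$-subalgebras of ${\rm CCR}(\cX^{\rm cpl},\sigma)$ over the closures of $\p_+'C_{\rm c}^\infty(O;\R)$ and of the image of $\Hc{-1,\infty}(V;\R)$.

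\begin{definition}
(1) An open set $D\Subset\pM$ satisfies the \emph{null convexity criterion} \cite{CS} if there is a function $\theta$, smooth near $\overline D$, with $\theta>0$ in $D$, $\theta=0$ on $\p D$, and
\begin{equation}\label{eq:NC}
(\nabla^2_{h_0}\theta+\theta h_2)(X,X)>0\quad\text{for all $h_0$-null $X\neq0$ over $\overline D$.}
\end{equation}

(2) The band $O_T=\pM\cap\{|t|<T\}$ satisfies the \emph{weak criterion} if there is a continuous $\theta\geq0$ on $\pM$, not identically zero and supported in $\overline{O_T}$, such that
\begin{equation}\label{eq:WNC}
(\theta\circ\gamma)''+h_2(\dot\gamma,\dot\gamma)\,\theta\circ\gamma\geq0
\end{equation}
in the sense of distributions along every affinely parametrized null geodesic $\gamma$ of $h_0$.
\end{definition}

If some non-empty $D\subset O_T$ satisfies (1), then $O_T$ satisfies (2): extend $\theta|_D$ by zero.

\begin{theorem}\label{thm:suff}
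Let $D$ satisfy the null convexity criterion. There is $\epsilon>0$ such that the neighborhood $V_\epsilon=\{(z,y):y\in D,\ 0\leq z<\epsilon\theta(y)\}$ of $D$ is contained in $V(D)$ for every $\nu>0$. For every covariance,
\[
\Abd(D)=\Abulk(V_\epsilon)=\Abulk(V(D)).
\]
\end{theorem}

\begin{theorem}\label{thm:nec}
Suppose that $O_T$ does not satisfy the weak criterion. Then there is a smooth aAdS metric $g'$ on $M$, with $dt$ timelike and $g'-g$ flat, which has the following properties for every $\nu>0$. The set $V(O_T)$ is disjoint from $\{|t|<T\}$. For every covariance and every open $V$ meeting $\{|t|<T\}$,
\[
\Abulk(V)\not\subset\Abd(O_T).
\]
\end{theorem}

\begin{corollary}\label{cor:ads}
Consider the metrics $e^{\psi}g_{\rm AdS}$ on the universal cover of AdS, with $\psi$ smooth and flat.
\begin{enumerate}
\item If $2T>\pi$, then $V(O_T)=M$ and $\Abd(O_T)=\Abulk(M)$ for all $\psi$, $\nu$ and $\eta$.
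\item If $2T<\pi$, the conclusions of Theorem \ref{thm:nec} hold for some $\psi$, which can be taken arbitrarily small in $C^\infty(M)$.
\end{enumerate}
\end{corollary}

\subsection{Reduction to classical fields}
The next lemma supplements the duality argument of \cite{DW}.

\begin{lemma}\label{lem:dual}
Let $O\subset\pM$ and $V\subset M$ be open, and let $\eta$ be any covariance.
\begin{enumerate}
\item If $O\subset V\subset V(O)$, then $\Abd(O)=\Abulk(V)$.
\item If a real solution $u\in\Hl{1,\infty}$ has $\p_+u|_O=0$ and $u|_V\neq0$, then $\Abulk(V)\not\subset\Abd(O)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A vector $\xi$ is orthogonal to the boundary subspace if and only if $\p_+u_\xi|_O=0$, and to the bulk subspace if and only if $u_\xi|_V=0$. In case (1) these conditions are equivalent, so the closed subspaces coincide.

In case (2) let $x=P(\chi u)$, where $\chi(t)$ is $0$ in the far past and $1$ in the far future. Then $u=\sigma(\cdot,x)$ is bounded for $\eta$, so $u=u_\xi$ for some $\xi$. Hence some bulk vector $x'$ lies outside the boundary subspace. Its Weyl operator is orthogonal to $\Abd(O)$ for the tracial state, and so does not belong to $\Abd(O)$.
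\end{proof}

\section{Holography under null convexity}\label{sec:suff}

Fix $D$ and $\theta$. For small $c>0$, the function $\theta-c$ satisfies \eqref{eq:NC} on the compact subset $\{\theta\geq c\}$ of $D$, uniformly in $c$. In Subsections \ref{ss:est} and \ref{ss:flat} we fix such a $c$, write $\theta$ for $\theta-c$, and put
\[
f=z/\theta,\qquad\Omega=\{0<z<\epsilon\theta\}.
\]
The small number $\epsilon$ will not depend on $c$ or $\nu$. We write $\Bh=\Box_{\hat g}$.

\subsection{Two weighted estimates}\label{ss:est}
The first estimate below is a variant of the Carleman estimate of \cite{CS}. We give a short proof of the form that we need.

\begin{lemma}\label{lem:est}
If $\epsilon$ is small, the following hold, with norms in $L^2(\Omega,\hat g)$.
\begin{enumerate}
\item Let $w\in C^\infty(\Omega)$ vanish for $f\geq\epsilon'$, for some $\epsilon'<\epsilon$, and let all its derivatives be $O(z^\infty)$. For $\lambda\geq\lambda_0$ and $W=\theta f^{-\lambda}$,
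\begin{equation}\label{eq:carl}
\lambda^3\|Wz^{-2}w\|^2+\lambda\|W\nabla w\|^2\leq C\|W\Bh w\|^2 .
\end{equation}
\item If $w\in C^\infty(\overline\Omega)$ vanishes for $z\leq r$, where $0<r<1$, then
\begin{equation}\label{eq:mor}
\|(\epsilon-f)^2\nabla w\|\leq Cr^{-C}\big(\|\Bh w\|+\|w\|\big).
\end{equation}
\end{enumerate}
\end{lemma}

By increasing $\lambda_0$, we may replace $\Bh$ in \eqref{eq:carl} by any operator that differs from it by terms bounded by $C(|\nabla w|+z^{-2}|w|)$.

\begin{proof}
We work with $\tilde g=\theta^{-2}\hat g$ and write $\av{\cdot,\cdot}$ for its dual metric. Differentiating $z=f\theta$ twice and using $\widehat\nabla^2z=-\frac12\p_zh$, we get
\[
-f^{-1}\nt^2f=\theta^{-1}\Pi-h^{-1}(d\theta,d\theta)\,\tilde g,\qquad
\Pi=\widehat\nabla^2\theta+\frac\theta{2z}\p_zh=\nabla_{h_0}^2\theta+\theta h_2+O(z).
\]
By \eqref{eq:NC}, Finsler's lemma and a partition of unity, $\nabla^2_{h_0}\theta+\theta h_2-\beta_0h_0$ is positive definite for some smooth $\beta_0$. Hence $\Pi\geq\beta_0\hat g+2c_1\mathsf e-C\,dz^2$ for small $z$, with $c_1>0$. Since $dz=\theta\,df+f\,d\theta$, we obtain on $\Omega$
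\begin{equation}\label{eq:hess}
-f^{-1}\nt^2f\geq\beta\tilde g+c_1\theta^{-1}\mathsf e-C\,df^2,\qquad\av{df,df}=-1+O(f^2),
\end{equation}
with $\beta=\beta_0\theta-h^{-1}(d\theta,d\theta)$. The operator $\Bt$ is a polynomial in $\theta\p_z$ and $\theta\p_y$, which preserve the smooth functions of $(f,y)$. Therefore $\Bt\beta=O(1)$ and $\Bt^2\log f=O(f^{-4})$.

We may assume that $w$ is real. Put $\mathsf S=\Bt+\av{d\phi,d\phi}$ and $\mathsf A=-2\nt\phi\cdot\nt-\Bt\phi$, so that $e^\phi\Bt e^{-\phi}=\mathsf S+\mathsf A$. Integration by parts in $L^2(\tilde g)$ gives
\begin{align}
2(\Bt v|\mathsf Av)&=\int4\nt^2\phi(\nt v,\nt v)-(\Bt^2\phi)v^2,\label{eq:id1}\\
2(\av{d\phi,d\phi}v|\mathsf Av)&=\int4\nt^2\phi(\nt\phi,\nt\phi)v^2,\label{eq:id2}\\
\int b\av{dv,dv}&=-(\Bt v|bv)+\frac12\int(\Bt b)v^2.\label{eq:id3}
\end{align}
We also note that
\begin{equation}\label{eq:conf}
\Bt(\theta^{\frac{n-2}2}w)=\theta^{\frac{n-2}2}\big(\theta^2\Bh w+O(1)w\big),\qquad d{\rm vol}_{\tilde g}=\theta^{-n}d{\rm vol}_{\hat g}.
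\end{equation}

(1) By a cutoff in $z$ we may assume that $w$ has compact support. Take $\phi=-\lambda\log f$. By \eqref{eq:hess},
$\nt^2\phi\geq\lambda(\beta\tilde g+c_1\theta^{-1}\mathsf e+\frac12f^{-2}df^2)$. By \eqref{eq:id3},
\[
4\lambda\int\beta\av{dv,dv}\geq-\|\mathsf Sv\|^2-C\lambda^3\int f^{-2}v^2 .
\]
Insert this and \eqref{eq:id1}, \eqref{eq:id2} in $\|(\mathsf S+\mathsf A)v\|^2\geq\|\mathsf Sv\|^2+2(\mathsf Sv|\mathsf Av)$. The error terms are $O(\lambda^3f^{-2}+\lambda f^{-4})v^2$. For small $\epsilon$ and large $\lambda$ we get
\[
C\|(\mathsf S+\mathsf A)v\|^2\geq\int\lambda\theta^3|\nabla v|^2+\lambda^3f^{-4}v^2 .
\]
Now \eqref{eq:carl} follows on setting $v=f^{-\lambda}\theta^{\frac{n-2}2}w$ and using \eqref{eq:conf} and $|\nabla\log f|\leq C/z$.

(2) Take $\phi=(\epsilon-f)^5$ and $v=\theta^{\frac{n-2}2}w$. There are no boundary terms at $f=\epsilon$. With $b=5f(\epsilon-f)^4$, \eqref{eq:hess} gives $\nt^2\phi\geq b(\beta\tilde g+c_1\theta^{-1}\mathsf e)$. Apply \eqref{eq:id1}, and \eqref{eq:id3} with $b\beta$ in place of $b$. On the support of $v$ we have $\theta,f\geq r/C$ and $|\mathsf Av|\leq C(\epsilon-f)^4|\nabla v|+C|v|$. The Cauchy--Schwarz inequality gives \eqref{eq:mor}.
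\end{proof}

\subsection{Vanishing in a fixed Sobolev space}\label{ss:flat}
Let $u$ be a solution with $\p_+u=0$ on $D$. Put $w=z^{-\frac{n-2}2}u$ and $w_1=(\det h(z)/\det h_0)^{1/4}w$. Since $\p_zh=O(z)$, the equation $Pu=0$ becomes
\[
(\Bh+q)w=0,\qquad\mathsf Lw_1:=\big(-\p_z^2+(\nu^2-\tfrac14)z^{-2}+R(z)\big)w_1=0 .
\]
Here $z^2q$ is smooth, and $R(z)$ is a smooth family of differential operators on $\pM$ with principal part $h^{ab}(z)\p_a\p_b$.

We need an elliptic symbol that is constant along light rays. Extend $\hat g$ from a thin collar of $\overline D$ to a metric $-dz^2+h(z)$ on $\R\times\pM$, with $dt$ timelike and $h(z)=h_0$ outside a compact set. Let $p$ and $p_0$ be the dual quadratic forms of $\hat g$ and $h_0$. Every causal geodesic crosses $\{t=0\}$ once, transversally. Near the causal covectors, define $\Lambda$ as the Riemannian length of the covector transported to this crossing, and extend it by a partition of unity. Then $\Lambda>0$ is smooth and homogeneous of degree one, and $H_p\Lambda=0$ near $\{p\geq0\}$. Because $\p_zh|_{z=0}=0$, the restriction $\Lambda_0$ of $\Lambda$ to $T^*\pM$ satisfies $H_{p_0}\Lambda_0=0$ near $\{p_0\geq0\}$.

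\begin{proposition}\label{prop:flat}
There are $s$ and $z_0>0$ such that $z^{-\lambda}w\in L^2((0,z_0);H^{-s}_{\rm loc}(\{\theta>0\}))$ for all $\lambda$.
\end{proposition}

The point is that $s$ does not depend on $\lambda$.

\begin{proof}
Choose an open set $D'$ with $\{\theta\geq0\}\subset D'\Subset D$. Let $\Psi$ be the class of semiclassical pseudodifferential operators of order zero on $D'$, with parameter $\hbar$, whose kernels have compact support and whose wave front sets are compact and disjoint from the zero section (see \cite{Zw}). Norms are taken in $L^2((0,z_0)\times D')$.

\emph{Step 1: a priori bounds.} By (b), $w_1=z^{\frac12+\nu}v$ with $v$ smooth in $z$ and $v(0)=0$ on $D$. By the uniform boundedness principle, $v(z)$ is bounded in some $H^{-s_0}(D')$. The equation reads $\p_z(z^{2\nu+1}\p_zv)=z^{2\nu+1}R(z)v$. Integrating it repeatedly from $z=0$ shows that $v$ and $z\p_zv$ are $O(z^{2k})$ in $H^{-s_0-2k}(D')$ for all $k\geq1$. So $w_1$ is flat with values in distributions, and there is $s_1$ such that
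\begin{equation}\label{eq:apriori}
\big\|(1+\hbar/z)^N\big(|Aw_1|+|\nabla Aw_1|\big)\big\|\leq C_{N,A}\,\hbar^{-s_1}\qquad\text{for all }N\text{ and }A\in\Psi .
\end{equation}
Remainders that are $O(\hbar^\infty)$ and smoothing map $w_1$ to functions that are $O(\hbar^\infty z^\infty)$.

\emph{Step 2: spacelike covectors.} We claim that if $\WF_\hbar(A)\subset\{p_0<0\}$, then $z^{-N}Aw_1=O(\hbar^\infty)$ in $L^2$ near $z=0$, for all $N$. For small $z$ the symbol of $\hbar^2R(z)$ is positive on $\WF_\hbar(A)$. Let $\chi(z)$ be a cutoff to such $z$. The inequalities of Hardy and G\aa rding give
\[
{\rm Re}\,(\mathsf LAw_1|\chi^2Aw_1)\geq C^{-1}\hbar^{-2}\|\chi Aw_1\|^2-\|\chi'Aw_1\|^2-O(\hbar^\infty).
\]
Also $\mathsf LAw_1=[R,A]w_1$ with $[R,A]\in\hbar^{-1}\Psi$. Hence $\|\chi Aw_1\|\leq C\hbar\|\chi_1A'w_1\|+O(\hbar^\infty)$ for slightly larger cutoffs $\chi_1$ and $A'$. Iteration gives the claim for $N=0$. The Cauchy--Schwarz inequality and \eqref{eq:apriori} give it for all $N$.

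\emph{Step 3: the bootstrap.} Fix $\lambda\geq\max(\lambda_0,2)$. For small $\hbar$ put
\[
r=\hbar^{1/\lambda},\qquad\theta_\hbar=\max(\theta,\hbar),\qquad\varpi=\theta_\hbar(1+r\theta_\hbar/z)^\lambda,\qquad W_r=\theta(r/f)^\lambda .
\]
Constants may now depend on $\lambda$. We have $\varpi(z,y)\leq C\varpi(z,y')(1+d(y,y')/\hbar)^{\lambda+1}$. By Schur's test, operators in $\Psi$ are uniformly bounded on $L^2$ with weight $\varpi$. Moreover,
\begin{equation}\label{eq:weights}
W_r\leq\varpi\ \text{ on }\Omega,\qquad\varpi\leq CW_r\mathbf 1_{\Omega\cap\{f<r\}}+C(1+\hbar/z)^\lambda .
\end{equation}

Given $A\in\Psi$, take $A_1=\Op_\hbar(\psi\,\chi_1(\Lambda_0))$ with $\psi\in C_{\rm c}^\infty(D')$ and $\chi_1\in C_{\rm c}^\infty((0,\infty))$. We choose the symbol equal to $1$ near $\WF_\hbar(A)$, and $\psi=1$ near $\{\theta\geq0\}$. Since $h(z)=h_0+O(z^2)$ and $\Lambda_0$ is invariant near the causal covectors,
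\[
\mathsf LA_1w_1=[R(z),A_1]w_1=\hbar^{-1}\big(B_1+B_2+z^2B_3(z)+\hbar B_4(z)\big)w_1 .
\]
Here all $B_j$ lie in $\Psi$, uniformly in $z$, $\WF_\hbar(B_1)\subset\{p_0<0\}$, and $B_2$ is microsupported away from $\{\theta\geq0\}$. Let $A'\in\Psi$ be microlocally the identity on $\WF_\hbar(A_1)$.

Apply \eqref{eq:carl} for $\mathsf L$ to $\chi(f/r)A_1w_1$, where $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. On the support, $z\leq Cr$ and $\hbar\leq r^2$. The terms with $B_1$ and $B_2$ are $O(\hbar^\infty)$, the first by Step 2. The commutator with $\chi(f/r)$ is supported where $W_r\leq C$, and its coefficients are $O(z^{-2})$, so \eqref{eq:apriori} bounds it. Thus
\[
\|W_r\nabla A_1w_1\|_{L^2(\Omega\cap\{f<r\})}\leq Cr^2\hbar^{-1}\|\varpi A'w_1\|+C\hbar^{-s_1-2}.
\]
By \eqref{eq:weights} and \eqref{eq:apriori}, the same bound holds for $\|\varpi\nabla A_1w_1\|$. By ellipticity, $A=\sum_jE_j\hbar Y_jA_1+O(\hbar^\infty)$ with $E_j\in\Psi$ and vector fields $Y_j$ on $\pM$. We conclude that
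\[
\|\varpi Aw_1\|\leq C\hbar^{2/\lambda}\|\varpi A'w_1\|+C\hbar^{-s_1-1}.
\]
By \eqref{eq:apriori}, $\|\varpi Aw_1\|=O(\hbar^{-s_1-\lambda})$ for every $A\in\Psi$. Finitely many iterations improve this to $O(\hbar^{-s_1-1})$.

Over a compact subset of $\{\theta>0\}$ we have $\varpi\geq\hbar z^{-\lambda}/C$. There we obtain $\|z^{-\lambda}Aw_1\|=O(\hbar^{-s_1-2})$. Summing a Littlewood--Paley decomposition proves the proposition with $s=s_1+3$. The finitely many low-frequency terms are flat by Step 1.
\end{proof}

\subsection{Proof of Theorem \ref{thm:suff}}
We return to the original $\theta$. Let $\Omega_c$ be the set $\Omega$ for $\theta-c$, and let
\[
\cN_c=\{(z,y)\in\R\times D:\ \theta(y)>c,\ z<\epsilon(\theta(y)-c)\}.
\]
This set is open, and $\overline{\Omega_{c'}}$ is compact in $\cN_c$ for $c'>c$. Extend $w$ by zero to $z<0$. As $w$ is flat with values in distributions, $\Bh w=-qw$ holds across $z=0$. By Proposition \ref{prop:flat}, $w\in H^{-s}_{\rm loc}(\cN_c)$ for some $s$, and
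\begin{equation}\label{eq:layer}
\chi(z/r)w=O(r^\infty)\ \text{ in }H^{-s}_{\rm loc}(\cN_c)\text{ as }r\to0,\qquad\chi\in C_{\rm c}^\infty(\R).
\end{equation}

We claim that $w\in H^a_{\rm loc}(\cN_c)$ implies $w\in H^{a+1/2}_{\rm loc}(\cN_c)$. Decompose $qw$ dyadically in $z$. The piece at $z\sim2^{-j}$ is $O(2^{Cj})$ in $H^a_{\rm loc}$ and $O(2^{-j\infty})$ in $H^{-s}_{\rm loc}$. By interpolation, $\Bh w\in H^{a-1/4}_{\rm loc}(\cN_c)$.

Let $c'>c$ be close to $c$. Take $\psi\in C_{\rm c}^\infty(\cN_c)$ equal to $1$ near $\overline{\Omega_{c'}}$, and let $A=\Op_\hbar(\psi\,\chi_1(\Lambda))$, now acting in all variables. Near $\overline{\Omega_{c'}}$, the function $H_p$ applied to the symbol is a smooth multiple of $p$. So there $[\Bh,A]=\hbar B\Bh+B'$, where $B$ and $B'$ have order zero and are compactly microlocalized away from the zero section. Consequently
\[
\|Aw\|_{L^2(\Omega_{c'})}+\|\Bh Aw\|_{L^2(\Omega_{c'})}\leq C\hbar^{a-1/4}.
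\]
Fix $0<\delta<1$. By \eqref{eq:layer} and the off-diagonal decay of the kernel of $A$, the function $Aw$ is $O(\hbar^\infty)$ with all derivatives in $\{z\leq2\hbar^\delta\}$. Cut $Aw$ off to $z\geq\hbar^\delta$ and apply \eqref{eq:mor}. This gives
\[
\hbar\nabla Aw=O(\hbar^{a+3/4-C\delta})\quad\text{in }L^2_{\rm loc}(\cN_{c'}).
\]
The system $\hbar\nabla A$ is elliptic on a dyadic annulus of frequencies, for suitable $\chi_1$. Taking $C\delta<1/4$ and letting $c'\to c$ proves the claim.

Hence $w$ is smooth in $\cN_c$. It vanishes for $z<0$, so it is flat. Apply \eqref{eq:carl} for $\Bh+q$ on $\Omega_{c'}$ to $\chi(f)w$, where $\chi=1$ on $[0,\epsilon']$ and $\chi=0$ near $\epsilon$. We get $\|\theta f^{-\lambda}z^{-2}w\|_{L^2(f<\epsilon')}\leq C(\epsilon')^{-\lambda}$, where $\theta$ and $f$ refer to $c'$. Letting $\lambda\to\infty$ gives $w=0$ for $f<\epsilon'$. Finally let $\epsilon'\to\epsilon$ and $c',c\to0$. Then $u=0$ on $V_\epsilon$, so $D\subset V_\epsilon\subset V(D)$. Lemma \ref{lem:dual}(1) completes the proof. \qed

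\section{Failure of holography}\label{sec:nec}

\subsection{Chords and invisible solutions}
A \emph{chord} is a compact null geodesic segment in $M^\circ$ without conjugate points. This notion is conformally invariant and stable under small perturbations of the segment. Equivalently, a chord is an integral curve of $\nabla\varphi$ for a smooth solution of $g^{-1}(d\varphi,d\varphi)=0$, $d\varphi\neq0$, defined near it. To obtain $\varphi$, use the light cones of a timelike curve through a point just before the chord. Each chord is therefore the axis of arbitrarily thin \emph{tubes}
\[
\cT=[0,1]_s\times\overline B\subset M^\circ,\qquad B\subset\R^{n-1}_x\text{ a ball},\qquad\varphi=x_1,\quad\nabla\varphi=\p_s .
\]

Let $\cL_0=M^\circ\cap\{|t|>T\}$. Let $\cL_{j+1}$ be the union of $\cL_j$ and of all chords with both endpoints in $\cL_j$. These sets are open. We put $\cL=\bigcup_j\cL_j$.

Let $\kappa=4/(n-2)$. For $\Phi>0$, the equation $(\Box_{\Phi^\kappa g}+m)u=0$ is equivalent to $P_{\Phi,m}(\Phi u)=0$, where
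\[
P_{\Phi,m}=\Box_g-\Phi^{-1}\Box_g\Phi+m\Phi^\kappa .
\]
A family $(U_m)_{m\in\R}$ of real smooth functions is \emph{locally bounded} if it is bounded in $C^\infty$ when $m$ ranges over a bounded set. No continuity in $m$ is required. The next lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:erase}
Let $\cT$ be a tube, $K\subset B$ a compact set, and $\Phi>0$ a smooth function on $\cT$. Let $(U_m)$ and $(F_m)$ be locally bounded in $C^\infty(\cT)$, with $\supp F_m\subset[0,1]\times K$. Then there are a smooth $\phi$ with $|\phi|\leq\Phi/2$ and a locally bounded family $(u_m)$, all supported in $[0,1]\times K'$ for some compact $K'\subset B$, such that
\begin{equation}\label{eq:erase}
P_{\Phi+\phi,m}(U_m+u_m)=P_{\Phi,m}U_m-F_m\quad\text{on $\cT$, for all }m\in\R .
\end{equation}
Moreover, given $\cT$, $K$ and $l$, there is $l'$, and given also $R,A,\delta>0$ there is $\delta'>0$, with the following property. If
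\[
\|\log\Phi\|_{C^{l'}}\leq A,\qquad\|U_m\|_{C^{l'}}\leq A,\qquad\|F_m\|_{C^{l'}}\leq\delta'\qquad\text{for }|m|\leq R,
\]
then one can arrange that $\|\phi\|_{C^l}\leq\delta$ and $\|u_m\|_{C^l}\leq\delta$ for $|m|\leq R$.
\end{lemma}

\begin{proposition}\label{prop:hull}
There is $\Phi>0$, with $\Phi-1$ flat and arbitrarily small in $C^\infty(M)$, with the following property. For every $\nu>0$, the Klein-Gordon operator of $\Phi^\kappa g$ has a real solution $u\in\Hl{1,\infty}$ with $\p_+u|_{O_T}=0$ and $\supp u\supset\cL\cap\{|t|<T\}$.
\end{proposition}

\begin{proof}
Let $(p_i)$ be a dense sequence in $\cL\cap\{|t|<T\}$, and fix $l_0$. Starting from $\Phi^0=1$ and $U^0_m=0$, we construct $\Phi^i$ and locally bounded families $(U^i_m)$ such that:
\begin{enumerate}
\item[(i)] $\Phi^i-1$ and all $U^i_m$ are supported in one compact subset of $M^\circ$;
\item[(ii)] $P_{\Phi^i,m}U^i_m=0$ on $\{|t|\leq T\}$ for all $m$;
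\item[(iii)] $\Phi^i-\Phi^{i-1}$, and $U^i_m-U^{i-1}_m$ for $|m|\leq i$, have $C^{l_0+i}$ norm at most a prescribed $\delta_i>0$;
\item[(iv)] $|U_m^i(p_i)|\geq\tau_i$ for all $m$, for some $\tau_i>0$.
\end{enumerate}

Let $p=p_i$, $\Phi=\Phi^{i-1}$. By solving a local Cauchy problem and cutting off, we find a locally bounded family $(Y_m)$, supported in a fixed compact subset of $\cL$, with $Y_m(p)=1$ and $P_{\Phi,m}Y_m=0$ on a fixed neighborhood of $p$. Put $U_m=U_m^{i-1}\pm\tau_iY_m$, where the sign depends on $m$ and is chosen so that (iv) holds. The error
\[
\mathcal E_m=P_{\Phi,m}U_m-P_{\Phi^{i-1},m}U^{i-1}_m
\]
is supported in a compact set $Z\subset\cL_j\setminus\{p\}$, for some $j$. We now modify $(\Phi,U_m)$ away from $p$ so as to move the error into $\cL_0$.

Suppose $j\geq1$. A point $p'\in Z\setminus\cL_{j-1}$ is interior to a chord with endpoints in $\cL_{j-1}$. Since $n\geq3$ and there are no conjugate points, a small change of its direction at $p'$ makes the chord miss $p$. Take a thin tube $\cT\not\ni p$ around it. Take $\beta\in C_{\rm c}^\infty(\cT^\circ)$ equal to $1$ near $p'$. Take $\chi\in C_{\rm c}^\infty((0,1))$ with $0\leq\chi\leq1$ and $\chi(s)=1$ near $\supp\beta$, such that the two caps $\cT\cap\supp(1-\chi)$ lie in $\cL_{j-1}$. Apply Lemma \ref{lem:erase} with $F_m=\beta\mathcal E_m$, and replace $(\Phi,U_m)$ by $(\Phi+\chi\phi,U_m+\chi u_m)$. Outside the caps the new error is $(1-\beta)\mathcal E_m$.

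By compactness, after finitely many such moves the error is supported in a compact subset of $\cL_{j-1}\setminus\{p\}$. Descending in $j$ we reach $\cL_0$, which gives (i), (ii) and (iv).

The list of tubes and cutoffs can be fixed in advance, independently of $\tau_i$. If the changes made before a move are small in a sufficiently high norm for $|m|\leq i$, then so is $F_m$, and $\log\Phi$ and $U_m$ stay bounded in that norm. So we can apply the second part of Lemma \ref{lem:erase}, going backwards through the list. It shows that (iii) can be achieved when $\tau_i$ is small.

Choose the $\delta_i$ successively, with $\sum\delta_i$ small and $\sum_{i'>i}\delta_{i'}<\tau_i$. Then $\Phi^i\to\Phi$ and $U^i_m\to U_m$ in $C^\infty(M)$, and $\Phi-1$ and $U_m$ are flat. Also $U_m(p_i)\neq0$ for $i\geq|m|$. Let $P'=\Box_{\Phi^\kappa g}+m$. By (ii), $P'(U_m/\Phi)=F_++F_-$ with $F_\pm$ flat and supported in $\{\pm t\geq T\}$. By (a),
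\[
u=U_m/\Phi-(P')_+^{-1}F_+-(P')_-^{-1}F_-
\]
is a solution equal to $U_m/\Phi$ for $|t|<T$. It has the required properties.
\end{proof}

\subsection{Proof of Theorem \ref{thm:nec}}
By Proposition \ref{prop:hull} and Lemma \ref{lem:dual}(2), it suffices to find a metric that equals $g$ near $\pM$ and has $\cL=M^\circ$. We describe it for $|t|\leq T+1$. For larger $|t|$, the functions $\chi$ and $\mathsf c$ below are interpolated with $z$ and $1$. This keeps $dt$ timelike.

\emph{Step 1: slowing down light in the bulk.} Let $z_1>0$ be small. Replace $h(z)$ by $h(\chi(z))$, where $\chi(z)=z$ near $0$ and for $z\geq3z_1$, $0\leq\chi'\leq1$ on $[0,2z_1]$, and $\chi$ is constant on $[z_1/2,2z_1]$. Keep the notation $\hat g$, $h$. Put $\mathsf N^{-2}=\hat g^{-1}(dt,dt)$, and for $0<\mathsf c\leq1$ let
\[
\hat g_{\mathsf c}=\hat g-(1-\mathsf c)\mathsf N^2dt^2 .
\]
This metric is Lorentzian and $dt$ is timelike for it. If $\mathsf c=\mathsf c(z)$, its null geodesics $(z,y)$ in the collar satisfy
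\begin{equation}\label{eq:zdd}
\ddot z=-\tfrac12\mathsf c'(z)\mathsf N^2\dot t^2-\tfrac12\big(\p_zh-(1-\mathsf c)\p_z(\mathsf N^2)dt^2\big)(\dot y,\dot y).
\end{equation}
The last term vanishes on $[z_1/2,2z_1]$. For $0<z\leq z_1/2$ it is smaller than $\frac12A_0z\mathsf N^2\dot t^2$ in absolute value, with $A_0$ independent of $z_1$ and $\mathsf c$. Fix $z_1$ with $A_0z_1^2<1$.

Let $\mathsf c=\mathsf c_*<1/2$ be a small constant. Use spatial coordinates that are constant along $\widehat\nabla t$, a vector field that preserves $z$ in the collar. In them the eikonal equation is $\p_t\varphi=\sqrt{\mathsf c_*}\,\mathsf N|d_x\varphi|$, where the norm is that of the slices. Its Hamiltonian flow over $|t|\leq T+1$ is $C^1$-close to the identity. So null geodesics barely move in $x$ and have no conjugate points. Hence every point with $z\geq z_1$ and $|t|\leq T$ lies on a chord in $\{z\geq z_1\}$ with endpoints in $\cL_0$. For $z_1\leq z\leq2z_1$ we take a geodesic with $\dot z=0$, on which $z$ is constant. Here $\{z\geq z_1\}$ includes the complement of the collar.

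For small $r>0$ choose non-increasing functions $\mathsf c_r(z)$, bounded in $C^2$ uniformly in $r$, with
\[
\mathsf c_r=1\text{ for }z\leq r,\quad\mathsf c_r'\leq-A_0z\text{ on }[2r,z_1/2],\quad\mathsf c_r'<0\text{ on }[z_1/2,z_1),\quad\mathsf c_r=\mathsf c_*\text{ for }z\geq z_1 .
\]
Let $C_r=M^\circ\setminus\cL$ for the metric $z^{-2}\hat g_{\mathsf c_r}$. It is closed in $M^\circ$ and contained in $\{|t|\leq T,\ z<z_1\}$. Suppose that $C_r\neq\emptyset$ for all small $r$. We will derive the weak criterion.

Let $\delta_r$ be the maximum of $z$ on $C_r$. If $\delta_r\geq2r$, consider a null geodesic with $\dot z=0$ through a point where the maximum is attained. By \eqref{eq:zdd} it has $\ddot z>0$. A short piece of it is a chord with endpoints in $\cL$, which is impossible. Thus $\delta_r<2r$.

\emph{Step 2: blow-up at the boundary.} Define
\[
\theta_r(y)=\delta_r^{-1}\max\big(\{0\}\cup\{z:(z,y)\in C_r\}\big),\qquad\theta(y)=\limsup_{r\to0,\ y'\to y}\theta_r(y').
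\]
Then $0\leq\theta\leq1$ and $\theta=0$ for $|t|>T$. By compactness, $\theta$ takes the value $1$.

Let $\gamma$ be a short null geodesic segment of $h_0$ meeting $\overline{O_T}$. Let $\zeta$ solve $\ddot\zeta+h_2(\dot\gamma,\dot\gamma)\zeta=0$, with $\zeta>\theta\circ\gamma$ at both endpoints. Since $\gamma$ is short, $\zeta>0$ throughout. We claim that $\zeta>\theta\circ\gamma$ throughout.

Otherwise, after multiplying $\zeta$ by a constant $\geq1$, we have $\zeta(s_0)=\theta(\gamma(s_0))$ at an interior $s_0$. There are then $r_i\to0$ and points of $C_{r_i}$ whose $y$-components tend to $\gamma(s_0)$ and whose $z$-components, divided by $\delta_i=\delta_{r_i}$, tend to $\zeta(s_0)$. Let $(z_i(s),y_i(s))$ be null geodesics of $\hat g_{\mathsf c_{r_i}}$, extended to $z<0$, that pass through these points at $s_0$ with $\dot z_i(s_0)=\delta_i\dot\zeta(s_0)$ and $\dot y_i(s_0)\to\dot\gamma(s_0)$.

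The $z$-derivatives of the metrics are $O(|z|)$ uniformly in $i$. Hence $z_i,\dot z_i=O(\delta_i)$ and $y_i\to\gamma$ in $C^1$. Since $\mathsf c_r'\leq0$, \eqref{eq:zdd} gives
\[
\ddot z_i+h_2(\dot\gamma,\dot\gamma)z_i\geq-o(\delta_i).
\]
On a short interval, variation of constants yields $z_i\geq\delta_i(\zeta-o(1))$. So for large $i$ these segments lie in $M^\circ$, and by the definition of $\theta$ their endpoints lie outside $C_{r_i}$. They have no conjugate points, because they are short and the curvatures are uniformly bounded. Hence they lie in $\cL$. This contradiction proves the claim.

If $\zeta_0$ is a positive local solution of the same equation, the claim says that $(\theta\circ\gamma)/\zeta_0$ is a convex function of $\int\zeta_0^{-2}ds$. This is \eqref{eq:WNC}. As $\theta$ is bounded, it is also uniformly Lipschitz along null geodesics. Locally there is a frame of null geodesic vector fields, so $\theta$ is continuous. Thus $O_T$ satisfies the weak criterion, contrary to the hypothesis. So $C_r=\emptyset$ for some $r$. \qed

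\subsection{The conformal class of anti-de Sitter space}
We prove Corollary \ref{cor:ads}. Write $g_{\rm AdS}=X^{-2}(dt^2-g_{\mathbb S})$ on $\R\times\mathbb S^{n-1}_+$, where $X\in[0,1]$ is the height function of the hemisphere. Null geodesics of $M^\circ$ satisfy $X=a\cos(t-t_0)$ for $|t-t_0|<\pi/2$, and they have no conjugate points. In \eqref{eq:FG} we have $h_0=dt^2-d\omega^2$ and $h_2=\frac12(dt^2+d\omega^2)$, and a flat conformal factor does not change these tensors. For $\theta=\theta(t)$, condition \eqref{eq:NC} reads $\theta''+\theta>0$.

(1) Let $\theta_0=\cos(\pi t/2T)$. For small $\delta>0$, the function $\theta_0+\delta\theta_0^2$ satisfies \eqref{eq:NC} on $\overline{O_T}$. By Theorem \ref{thm:suff}, a solution $u$ with $\p_+u|_{O_T}=0$ vanishes near $O_T$. Every null geodesic meeting $\{|t|<T\}$ has an end on $O_T$. By propagation of singularities, $u$ is smooth for $|t|<T$.

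Choose $b<1$ with $\pi/2b<T$. Suppose that $\supp u$ meets $\{|t|<\pi/2b,\ X<\cos bt\}$. Then $X/\cos bt$ attains a minimum $c\in(0,1)$ on this part of the support. The hypersurface $\{X=c\cos bt\}$ is timelike, because $c^2b^2\sin^2bt<1-X^2$ on it. Along null geodesics, at points of this hypersurface,
\[
\tfrac{d^2}{dt^2}(X-c\cos bt)=-(1-b^2)X<0 .
\]
So tangent null geodesics bend strictly into the side on which $u=0$. By H\"ormander's theorem \cite[Thm.~28.3.4]{Ho}, a smooth solution vanishing on such a side of a non-characteristic hypersurface vanishes near the hypersurface. This is a contradiction.

Hence $u=0$ near $\{t=0,\ X<1\}$, and by continuity its Cauchy data at $t=0$ vanish. Applying (a) to $\mathbf 1_{\{\pm t\geq0\}}u$ gives $u=0$. Now use Lemma \ref{lem:dual}(1).

(2) Through a point of $M^\circ$ with time coordinate $t_0$ there is a null geodesic $X=a\cos(t-t_0)$. If $t_0=0$, it reaches $\cL_0$ in both directions, so $M^\circ\cap\{t=0\}\subset\cL_1$. If $0<|t_0|\leq T$, it reaches $\cL_0$ in one direction and $\{t=0\}$ in the other. Thus $\cL_2=M^\circ$, and Proposition \ref{prop:hull} and Lemma \ref{lem:dual}(2) apply. \qed

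\medskip

Some cases remain open. We do not decide the borderline in which the weak criterion holds but the strict one fails on every subdomain; for AdS this is $2T=\pi$. The converse is proved for time bands, and it says nothing about bulk regions outside the slab. It shows that null convexity is needed for a result valid for all smooth metrics with given asymptotics; an individual metric, such as an analytic one, may not need it. Finally, we do not impose the Einstein equations on the metrics that we construct.

\appendix
\section{Removing a source along a null geodesic}\label{app}

We prove Lemma \ref{lem:erase}. We drop the index $m$ on $U$, $F$, $u$ and write $\Box=\Box_g$.

\subsection{Parameters}
Let $\mu_k=2^{24^k}$. We will choose $k_1$ and integers $N_k\geq3$, for $k\geq k_1$, with $N_{k+1}-N_k\in\{0,1\}$. At stage $k$ we write
\[
\mu=\mu_k,\qquad\omega=\mu^{10},\qquad\epsilon=\epsilon_k=\mu^{-N_k},\qquad L=200N_k .
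\]
We construct functions $\phi_k$, independent of $m$, and $u_k$. Put
\begin{gather*}
\Phi_k=\Phi+\sum_{i\leq k}\phi_i,\qquad U_k=U+\sum_{i\leq k}u_i,\qquad P_{\Phi_k,m}=\Box+Q_k,\\
r_k=P_{\Phi_k,m}U_k-P_{\Phi,m}U+F .
\end{gather*}
Let $K_{k_1-1}=K$, and let $K_k$ be the closed $3\mu_k^{-1/2}$-neighborhood of $K_{k-1}$. For large $k_1$ all $K_k$ lie in a compact $K'\subset B$. The functions $\phi_k$, $u_k$, $r_k$ will be supported in $[0,1]\times K_k$.

In an estimate of a norm of order $j$, the sign $\lesssim$ hides a constant that depends only on $\cT$, $j$, $N_k$, a bound for $|m|$, and bounds for finitely many derivatives of $\log\Phi$, $U$ and $F$. The number of derivatives depends only on $j$ and $N_k$. The constant does not otherwise depend on $k$ or on the earlier $N_i$.

We will show that if
\begin{equation}\label{eq:hyp}
\sup|r_{k-1}|\leq\epsilon_k^2,\qquad\sup|U_{k-1}-U|\leq1,
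\end{equation}
then stage $k$ can be carried out with
\begin{equation}\label{eq:concl}
\|\phi_k\|_{C^j}+\mu^{-2}\|\Box\phi_k\|_{C^j}+\|u_k\|_{C^j}\lesssim\epsilon\mu^{12j}\quad\text{for all }j,\qquad\sup|r_k|\lesssim\mu^{1-L/2}.
\end{equation}
For $i<k$ we have $\mu_i^{12}\leq\mu^{1/2}$, and $\sum\epsilon_i\mu_i^2\leq1$. So the earlier stages give
\begin{equation}\label{eq:slow}
\|\Phi_{k-1}^{\pm1}\|_{C^j}+\|\Box\Phi_{k-1}\|_{C^j}+\|Q_{k-1}\|_{C^j}+\|U_{k-1}\|_{C^j}\lesssim\mu^{j/2},\qquad\|r_{k-1}\|_{C^j}\lesssim\mu^{j/2+1}.
\end{equation}

\subsection{Profiles}
A \emph{profile} is a smooth function $\mathbf a(s,x,\alpha)$ on $\cT\times\R/2\pi\mathbb Z$. Let $\av{\mathbf a}$ be its mean in $\alpha$, and put
\[
|\mathbf a|_j=\max_{|\beta|+i\leq j}\mu^{-|\beta|-2i}\sup|\p_{s,x}^\beta\p_\alpha^i\mathbf a| .
\]
Let $\rho>0$ solve $2\p_s\rho+(\Box\varphi)\rho=0$, and set $[\mathbf a]=\rho\,\mathbf a(s,x,s-\omega\varphi)$. Then $\|[\mathbf a]\|_{C^j}\lesssim\mu^{12j}|\mathbf a|_j$. The eikonal equation gives
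\[
\Box[\mathbf a]=[\mathbf D\mathbf a],\qquad\mathbf D=-2\omega(\p_s+\p_\alpha)\p_\alpha+\mathbf D_0,
\]
where $\mathbf D_0$ is $\rho^{-1}\Box\rho$ with $\p_s$ replaced by $\p_s+\p_\alpha$. The operator $\mathbf D_0$ preserves mean zero, and $|\mathbf D_0\mathbf a|_j\lesssim\mu^4|\mathbf a|_{j+2}$.

Let $E$ be Seeley's extension operator \cite{Se} in the variable $s$, with values supported in $-1<s<2$. It is bounded on every $C^j$ and commutes with $\p_x$ and $\p_\alpha$, so it is bounded for $|\cdot|_j$.

\subsection{The conformal factor}
Let $\mathsf b_0(\alpha)\geq0$ be a periodic bump of mean $1$, supported in $|\alpha|\leq\mu^{-2}$, with $|\mathsf b_0|_j\lesssim\mu^2$. Put $\mathsf b=\mathsf b_0-1$. Let $\Theta$ have mean zero and $\Theta''=\mathsf b$, so that $|\Theta|_j\lesssim1$.

Let $0\leq\psi(x)\leq1$ be supported in $K_k$ and equal to $1$ on the $\mu^{-1/2}$-neighborhood of $K_{k-1}$, with $|\p^\beta\psi|\lesssim\mu^{|\beta|/2}$. Put
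\[
\chi=\psi^L,\qquad e=\chi+\mu^{-L/2}.
\]
Distinguishing $\psi\geq\mu^{-1/2}$ and $\psi<\mu^{-1/2}$, we see that $|\p^\beta\chi|\lesssim\mu^{|\beta|}e$. Define
\[
\boldsymbol\phi=\frac\epsilon{2\omega}\chi(x)\Theta(\alpha),\qquad\phi_k=[\boldsymbol\phi].
\]
Then $\mathbf D\boldsymbol\phi=-\epsilon\chi\mathsf b+\mathbf D_0\boldsymbol\phi$, which gives the bounds on $\phi_k$ in \eqref{eq:concl}. For large $k_1$ we have $\sum_k\sup|\rho\boldsymbol\phi|\leq\inf\Phi/2$.

With $\mathcal Q(X,Y)=-Y/X+mX^\kappa$, we have $(Q_k-Q_{k-1})[\mathbf a]=[\mathbf V\mathbf a]$, where
\[
\mathbf V=\mathcal Q(\Phi_{k-1}+\rho\boldsymbol\phi,\ \Box\Phi_{k-1}+\rho\mathbf D\boldsymbol\phi)-\mathcal Q(\Phi_{k-1},\Box\Phi_{k-1}).
\]
The part of $\mathbf V$ that is linear in $\boldsymbol\phi$ has mean zero, and $\mathcal Q$ is affine in $Y$. So Taylor's formula and \eqref{eq:slow} give, with $c=\rho/\Phi_{k-1}$,
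\begin{equation}\label{eq:V}
\mathbf V=\epsilon(\chi c\,\mathsf b+e\mathbf E),\qquad|\mathbf E|_j\lesssim\mu^{-6},\qquad|\av{\mathbf V}/e|_j\lesssim\epsilon^2,\qquad|c^{\pm1}|_j\lesssim1 .
\end{equation}
Put $\widetilde{\mathbf V}=\epsilon e(c\,\mathsf b+\mathbf E)$ and $\mathbf P=\mathbf D+Q_{k-1}+\widetilde{\mathbf V}$. Note that $|\widetilde{\mathbf V}-\mathbf V|_0\lesssim\mu^{-L/2}$.

\subsection{An approximate inverse}
For a profile $\mathbf f$ let $\mathbf f_1=\mathbf f-\av{\mathbf f}$ and
\[
\|\mathbf f\|_j=|\av{\mathbf f}/(\epsilon e)|_j+\mu^{-5}|\mathbf f_1|_j .
\]
Let $a(s,x)$ be a $2\pi$-periodic extension in $s$ of $\av{\mathbf f}/(\epsilon ec)$ with mean zero. We obtain it linearly, by applying $E$ and subtracting a multiple of a fixed bump supported in $2<s<3$. Let $\p_\alpha^{-1}$ denote the primitive with mean zero. Define $G\mathbf f=\mathbf u_0+\mathbf u_1$ by
\[
\mathbf u_0=a(s-\alpha,x),\qquad\mathbf u_1=-\frac1{2\omega}\int_0^\infty(\p_\alpha^{-1}E\mathbf f_1)(s-\tau,x,\alpha-\tau)\,d\tau .
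\]
Both profiles have mean zero, and $|\mathbf u_0|_j\lesssim\|\mathbf f\|_j$ and $|\mathbf u_1|_j\lesssim\mu^{-5}\|\mathbf f\|_j$. The operator $-2\omega(\p_s+\p_\alpha)\p_\alpha$ sends $\mathbf u_0$ to $0$ and $\mathbf u_1$ to $\mathbf f_1$. Hence
\[
\mathbf f-\mathbf PG\mathbf f=\av{\mathbf f}-\widetilde{\mathbf V}G\mathbf f-(\mathbf D_0+Q_{k-1})G\mathbf f .
\]
The part of this with mean zero is $\lesssim\mu^4\|\mathbf f\|_{j+2}$ in the norm $|\cdot|_j$. Its mean, divided by $\epsilon e$, equals
\[
c\big(a-\av{\mathsf b_0\mathbf u_0}\big)-c\av{\mathsf b\mathbf u_1}-\av{\mathbf E\,G\mathbf f}.
\]
Here $\av{\mathsf b_0\mathbf u_0}$ is a mollification of $a$ in $s$ at scale $\mu^{-2}$, so the first term is $\lesssim\mu^{-1}\|\mathbf f\|_{j+1}$. The other two are $\lesssim\mu^{-5}\|\mathbf f\|_j$. Therefore
\[
\|\mathbf f-\mathbf PG\mathbf f\|_j\lesssim\mu^{-1}\|\mathbf f\|_{j+2}.
\]
It follows that $\mathbf u=G\sum_{i<L}(1-\mathbf PG)^i\mathbf f$ satisfies
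\begin{equation}\label{eq:neu}
|\mathbf u|_j\lesssim\|\mathbf f\|_{j+2L},\qquad|\mathbf f-\mathbf P\mathbf u|_0\lesssim\mu^{5-L}\|\mathbf f\|_{2L}.
\end{equation}
Neither $G$ nor $\mathbf P$ enlarges supports in $x$.

\subsection{One stage}
Let $S$ be $E$ followed by convolution at scale $\mu^{-1}$ with a kernel supported in the unit ball, of integral one, whose moments of orders $1,\dots,L$ vanish. Over $K_k$ we have $|Sv|_j\lesssim\sup|v|$ and $|v-Sv|\lesssim\mu^{-L}\|v\|_{C^L}$. Take
\[
\mathbf f=-\rho^{-1}\big(Sr_{k-1}+\mathbf V\,SU_{k-1}\big),\qquad u_k=[\mathbf u].
\]
On the support of $Sr_{k-1}$ we have $\psi=1$. So \eqref{eq:hyp} and \eqref{eq:V} give $\|\mathbf f\|_j\lesssim\epsilon$ for all $j$. By \eqref{eq:neu}, this proves the bound on $u_k$ in \eqref{eq:concl}. Moreover,
\[
r_k=(1-S)r_{k-1}+(Q_k-Q_{k-1})(1-S)U_{k-1}+[\mathbf P\mathbf u-\mathbf f]+[(\mathbf V-\widetilde{\mathbf V})\mathbf u].
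\]
By \eqref{eq:slow}, \eqref{eq:V} and \eqref{eq:neu}, each term is $\lesssim\mu^{1-L/2}$. This proves \eqref{eq:concl}.

\subsection{Choice of parameters and convergence}
Let $N_*=12l+3$. For $N\geq N_*$, let $C(N)$ bound the constants in \eqref{eq:concl} for $N_k=N$, $12j+3\leq N$ and $|m|\leq R+N-N_*$. It is finite by local boundedness. Choose $k_1$ so large that $C(N_*)\leq\mu_{k_1}$ and $\sum_{k\geq k_1}\mu_k^{-2}\leq\min(\delta,1)$. Let $N_{k_1}=N_*$, and let $N_k\to\infty$ so slowly that $C(N_k)\leq\mu_k$. Then \eqref{eq:concl} gives
\begin{equation}\label{eq:final}
\|\phi_k\|_{C^j}+\|u_k\|_{C^j}\leq\mu_k^{-2}\ \text{ if }12j+3\leq N_k,\qquad\sup|r_k|\leq\mu_k^{2-100N_k}\leq\epsilon_{k+1}^2 .
\end{equation}
The last inequality holds because $\epsilon_{k+1}^2=\mu_k^{-48N_{k+1}}\geq\mu_k^{-96N_k}$. So \eqref{eq:hyp} passes from each stage to the next.

Given $m$, let $k_0\geq k_1$ be the first index with $|m|\leq R+N_{k_0}-N_*$. Put $u_k=0$ for $k<k_0$. Then $r_{k_0-1}=(\,Q_{k_0-1}-Q_{k_1-1})U+F$ is supported in $[0,1]\times K_{k_0-1}$. Equation \eqref{eq:erase} is linear in $(U,F,u)$, so we may multiply $(U,F)$ by a number in $(0,1]$ that depends only on $k_0$. This secures \eqref{eq:hyp} for $k=k_0$ and does not increase the constants.

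By \eqref{eq:final}, $\phi=\sum\phi_k$ and $u=\sum u_k$ converge in $C^\infty(\cT)$, and $r_k\to0$. This proves \eqref{eq:erase}. By \eqref{eq:concl} and \eqref{eq:final}, the family $(u_m)$ is locally bounded.

Finally, $C(N_*)$ involves only the $C^{l'}$ norms of the data, for some $l'=l'(l)$. Under the bounds in the second part of the lemma, with $\delta'\leq1$, the index $k_1$ therefore depends only on $\cT,K,l,R,A,\delta$. Take $\delta'=\epsilon_{k_1}^2$. For $|m|\leq R$ we have $k_0=k_1$ and $r_{k_1-1}=F$, so no rescaling is needed. Then \eqref{eq:final} gives $\|\phi\|_{C^l}\leq\delta$ and $\|u_m\|_{C^l}\leq\delta$. \qed

\begin{thebibliography}{99}
\bibitem{AB} S.~Alinhac, M.\,S.~Baouendi, \emph{A non uniqueness result for operators of principal type}, Math. Z. \textbf{220} (1995), 561--568.
\bibitem{CS} A.~Chatzikaleas, A.~Shao, \emph{A gauge-invariant unique continuation criterion for waves in asymptotically anti-de Sitter spacetimes}, Comm. Math. Phys. \textbf{395} (2022); arXiv:2201.06010.
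\bibitem{CK} J.~Crann, M.\,J.~Kang, \emph{Algebraic approach to spacetime bulk reconstruction}, arXiv:2412.00298.
\bibitem{DW} W.~Dybalski, M.~Wrochna, \emph{A mechanism for holography for non-interacting fields on anti-de Sitter spacetimes}, Class. Quantum Grav. \textbf{36} (2019); arXiv:1809.05123.
\bibitem{FLL} S.~Filippas, C.~Laurent, M.~L\'eautaud, \emph{Invisible solutions for Schr\"odinger and wave equations II. Geometric control}, arXiv:2612.30996.
\bibitem{GS} S.~Guisset, A.~Shao, \emph{On counterexamples to unique continuation for critically singular wave equations}, arXiv:2308.03525.
\bibitem{HS1} G.~Holzegel, A.~Shao, \emph{Unique continuation from infinity in asymptotically anti-de Sitter spacetimes}, Comm. Math. Phys. \textbf{347} (2016); arXiv:1508.03820.
\bibitem{HS2} G.~Holzegel, A.~Shao, \emph{Unique continuation from infinity in asymptotically anti-de Sitter spacetimes II: Non-static boundaries}, Comm. PDE \textbf{42} (2017); arXiv:1608.07521.
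\bibitem{Ho} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators IV}, Springer, 1985.
\bibitem{LLZ} Z.~Liao, Q.~L\"u, X.~Zhang, \emph{Observability of wave equations with time- and space-dependent potentials: a counterexample under GCC and a positive criterion on the disk}, arXiv:2610.25327.
\bibitem{MS} A.~McGill, A.~Shao, \emph{Null geodesics and improved unique continuation for waves in asymptotically anti-de Sitter spacetimes}, arXiv:2008.07416.
\bibitem{Mo} I.\,A.~Morrison, \emph{Boundary-to-bulk maps for AdS causal wedges and the Reeh-Schlieder property in holography}, arXiv:1403.3426.
\bibitem{MSv} S.~M\"uller, V.~\v Sver\'ak, \emph{Convex integration for Lipschitz mappings and counterexamples to regularity}, Ann. of Math. \textbf{157} (2003), 715--742.
\bibitem{Se} R.\,T.~Seeley, \emph{Extension of $C^\infty$ functions defined in a half space}, Proc. Amer. Math. Soc. \textbf{15} (1964), 625--626.
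\bibitem{SW} A.~Strohmaier, E.~Witten, \emph{The timelike tube theorem in curved spacetime}, Comm. Math. Phys. \textbf{405} (2024).
\bibitem{Va} A.~Vasy, \emph{The wave equation on asymptotically anti-de Sitter spaces}, Anal. PDE \textbf{5} (2012), 81--144.
\bibitem{Wr} M.~Wrochna, \emph{The holographic Hadamard condition on asymptotically anti-de Sitter spacetimes}, Lett. Math. Phys. \textbf{107} (2017); arXiv:1612.01203.
\bibitem{Zw} M.~Zworski, \emph{Semiclassical Analysis}, Amer. Math. Soc., 2012.
\end{thebibliography}

\end{document}
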